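\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Quantum Computing and Exact Error Mitigation without Training for Frenkel Excitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum simulations of Frenkel excitons have been mitigated by post selection and by deep learning. These leave a bias of unknown size and keep an exponentially small fraction of the shots as the aggregate grows.
Here, we compile any depth-$D$ one-exciton circuit on $n$ molecules so that noise multiplies every amplitude by exactly the same number, which one reference circuit measures.
The noise may be unknown, coherent and correlated in space and time, provided that virtual $Z$ rotations are exact and the noise does not depend on their angles.
For weak local noise of rate $p$, the sampling overhead is $n^{O(p)}$ for energies and $\exp[O(pD\log^2 n)]$ for dynamics.
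Davydov splittings are thus obtained without systematic noise error, at polynomial cost and with a rigorous confidence interval.
All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

Simulating quantum matter was the original motivation for quantum computers~\cite{feynman}. On present devices it is often attempted with variational algorithms, among which variational quantum deflation (VQD) gives access to excited states~\cite{vqd}.

These devices are noisy, and the usual remedies trade bias against cost.
Probabilistic error cancellation~\cite{temme} is unbiased, but it needs a noise model, and its overhead is exponential in the number of noisy gates in the light cone of the observable~\cite{tran}.
Post selection on a symmetry~\cite{bonet} misses the errors that respect the symmetry.
Learning methods use classically simulable training circuits~\cite{czarnik,strikis,tflo}, and recent guarantees for them are expressed through the training error~\cite{nil}.
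The simplest remedy is to divide the signal by that of a reference circuit~\cite{urbanek}.
Such a rescaling is exact for gate-independent noise in a randomized measurement~\cite{zhao,wukoh}. For noise inside the computation it remains a heuristic, because the damping depends on the gate angles~\cite{barron}.

Frenkel excitons are a natural test case, since their Davydov splitting can be compared with optical spectra.
Lee, Begum-Hudde, Jones and Schleife~\cite{lee} treated them with VQD, using one qubit per molecule and an ansatz with $2n-3$ CNOT gates.
For five anthracene molecules on hardware, post selection left an error of 26.72~cm$^{-1}$ in the splitting. A neural network trained on 1050 classically labeled circuits reduced it to 9.37~cm$^{-1}$.
That method comes with no error bound, and it may have to be retrained when the device drifts.

In this work, we change the circuit so that there is nothing to learn except one number.
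We store the amplitude on each molecule in a Pauli string of logarithmic weight, and we randomize the addresses of the molecules after every operation.
The route of the exciton through the hardware is then independent of its route through the aggregate, so all routes are damped equally on average.
This removes the bias for every aggregate and every one-exciton circuit.
It also replaces the factor $n$ in the exponent of the sampling cost by $\log n$ for energies and by $\log^2 n$ for dynamics.

Several ingredients are known.
Tree encodings of anticommuting operators are due to Refs.~\cite{vlasov,jiang}, and loading a vector into a sum of such operators appears in Ref.~\cite{loader}.
Fast fermionic routing was developed in Refs.~\cite{maskara,constantinides}, and Ref.~\cite{west} reached logarithmic depth without ancillas by parallel moves on a tree. We claim no improvement of that depth.
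We also use a form of Pauli-frame randomization~\cite{wallman}.
Random addresses are familiar from oblivious routing and memory access~\cite{valiant,oram}, and averaging over qubit assignments has been used to reduce bias~\cite{maksymov}.
Our contribution is a fixed circuit in which these tools make the rescaling exact, together with the bounds on its cost.

\section{Theory and Methods}

\subsection{Frenkel-Davydov Hamiltonian}

With one exciton on $n\ge3$ molecules, the Hamiltonian is the real symmetric matrix
\begin{equation}
H=\sum_m\Omega_m|m\rangle\langle m|+\sum_{m\ne m'}V_{mm'}|m\rangle\langle m'|.
\end{equation}
We add empty sites up to the nearest power of two, $N=2^h\le 2n-2$.
A \emph{layer} is an orthogonal $N\times N$ matrix made of $2\times2$ blocks for some pairing of the sites.
Our task is to estimate
\begin{equation}
\label{eq:a}
a=\phi^{T}L_D\cdots L_1\psi
\end{equation}
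for real unit vectors $\psi,\phi$ and layers $L_d$ with arbitrary pairings.

Energies need only $D=1$.
Write $H=\sum_\alpha H_\alpha$, where each $H_\alpha$ is symmetric and block diagonal for one pairing, and let $J=\sum_\alpha\|H_\alpha\|$.
If each molecule is coupled to at most $z$ others, Vizing's theorem splits the couplings into $z+1$ matchings. Hence one can take $J\le\max|\Omega_m|+(z+1)\max|V_{mm'}|$, independently of $n$.
Draw $\alpha$ with probability $\|H_\alpha\|/J$. In each block of $H_\alpha/\|H_\alpha\|$, replace each eigenvalue by a random sign with that mean.
This gives a random layer $L$ with
\begin{equation}
\label{eq:energy}
\E[\psi^TL\psi]=\psi^TH\psi/J.
\end{equation}
Overlaps and transition dipoles correspond to $L=1$.

Dynamics also has the form of Eq.~\eqref{eq:a}, once the real and imaginary parts of the amplitudes $c_m$ are listed as $2n$ sites.
A hopping gate rotates the pairs $(\mathrm{Re}\,c_m,\mathrm{Im}\,c_{m'})$ and $(\mathrm{Re}\,c_{m'},\mathrm{Im}\,c_m)$, and an on-site phase rotates $(\mathrm{Re}\,c_m,\mathrm{Im}\,c_m)$.
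Each layer of a Trotter circuit is therefore a layer in our sense.

\subsection{Quantum Computing}
\label{sec:circuit}

We place $N-1$ qubits on a complete binary tree.
The qubits of row $\ell=1,\dots,h$ are labeled by bit strings $u$ of length $\ell-1$, and the children of $u$ are $u0$ and $u1$.
With $\sigma^0=X$ and $\sigma^1=Y$, each site address $x\in\{0,1\}^h$ is assigned the string
\begin{equation}
\label{eq:gamma}
\Gamma_x=\prod_{\ell=1}^{h}\sigma^{x_\ell}_{x_1\cdots x_{\ell-1}} .
\end{equation}
The amplitude on site $x$ is stored as $\langle\Gamma_x\rangle$.
Every real unit vector $c$ has tree angles $\theta_u(c)$ such that
\begin{equation}
\label{eq:angles}
c_x=\prod_{\ell=1}^h f_{x_\ell}(\theta_{x_1\cdots x_{\ell-1}}),\quad f_0=\cos,\ f_1=\sin .
\end{equation}

The circuit consists of fixed Clifford gates and rotations $R_z(\theta)=e^{-i\theta Z/2}$. It has four kinds of parts, which are verified in Appendix~\ref{app:circuit}.

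\emph{Loading.} Each qubit is prepared in $R_z(\theta_u(\psi))|+\rangle$, so that $\langle\Gamma_x\rangle=\psi_x$.

\emph{Stages.} A stage applies one $R_z$ to each qubit of the bottom row. It rotates each pair of amplitudes whose addresses differ only in the bit read by that row.

\emph{Exchanges.} The exchange $E_\ell$ applies the Clifford gate
\begin{equation}
\label{eq:F}
F_u=X_{u0}\exp\!\left(-\tfrac{i\pi}{4}Z_uY_{u0}X_{u1}\right)
\end{equation}
at every $u$ in row $\ell$, and interchanges the names of the subtrees at $u01$ and $u10$, if present.
It swaps the address bits read by rows $\ell$ and $\ell+1$. Afterwards, Eqs.~\eqref{eq:gamma} and \eqref{eq:angles} are understood with the bits in their new order.

\emph{Readout.} We work from the bottom row to the root.
At a qubit $u$ with children, we apply $Y_u$ controlled on $X_{u0}=-1$, and then $X_u$ controlled on $X_{u1}=-1$. Each of these is a CNOT up to single-qubit Clifford gates.
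At every qubit we then apply $R_z(-\theta_u(\phi))$.
Only the root is measured, in the $X$ basis.

With a fixed sequence of exchanges, and after relabeling the sites of $\psi$ and $\phi$, Eq.~\eqref{eq:a} becomes
\begin{equation}
\label{eq:stages}
a=\phi^TM_T\cdots M_1\psi,\qquad T\le 2hD.
\end{equation}
Here $M_t$ is a layer that pairs the addresses differing only in bit $j_t$, which is the bit in the bottom row at stage $t$.
The sequence $j_t$ and all Clifford gates depend only on $N$ and $D$.
For $D=1$ there are no exchanges, and the hardware needs only the couplings of the tree. For $D>1$ we assume all-to-all connectivity.

\subsection{Error mitigation}
\label{sec:protocol}

On superconducting hardware, $R_z$ is a change of reference phase made in software~\cite{mckay}. This motivates our one assumption.

\textbf{Assumption A.} \emph{The $R_z$ gates are exact. The qubits and their environment start in an arbitrary joint state, undergo arbitrary channels between the $R_z$ gates, and end in an arbitrary measurement with outcomes $\pm1$. The state, the channels and the measurement do not depend on the angles.}

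Each shot is randomized in two steps.

First, we randomize the addresses.
Draw a uniform key $k^0\in\{0,1\}^h$, and obtain $k^t$ from $k^{t-1}$ by flipping bit $j_t$ with probability $1/2$.
Let $\Xi_t$ be the permutation matrix of $x\mapsto x\oplus k^t$, and use
\begin{equation}
\label{eq:key}
\begin{gathered}
\psi'=\Xi_0\psi,\qquad \phi'=G_T\Xi_T\phi,\\
M_t'=G_t\,\Xi_tM_t\Xi_{t-1}\,G_{t-1}.
\end{gathered}
\end{equation}
The matrix $M_t'$ has the same pairing as $M_t$.
The $G_t$ are diagonal sign matrices with $G_0=1$, chosen in turn so that every block of $M'_t$ has determinant $+1$. Thus $M_t'$ can be run as a stage.

Second, we randomize the Pauli frame.
We add $\pi$ to each angle with probability $1/2$ and track the resulting Pauli operators classically. They reverse some later angles and possibly the outcome, as specified in Eq.~\eqref{eq:frame}.
We call the corrected outcome $y$.

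Both steps only permute the angles, reverse them, and add multiples of $\pi/2$. They add no gates and do not require the value of $a$.

A fair coin decides whether a shot runs the problem of interest or the \emph{reference}. The reference is the same circuit with $\phi=\psi$ and all $L_d=1$, so its amplitude is 1.
If $S$ and $R$ are the sums of $y$ over the two kinds of shots, our estimate of $a$ is $S/R$.

\section{Results and discussion}

\subsection{Hamiltonian diagonalization}

The anthracene model of Ref.~\cite{lee} serves as our example.
Four molecules form a ring with alternating couplings $V_{12}=5.345$~meV and $V_{14}=-27.217$~meV. Each is coupled to a central molecule by $V_{13}=3.969$~meV, and $\Omega_m=0$.
The two bright states mix the central molecule with the symmetric ring state. Their splitting is
\begin{equation}
\sqrt{(V_{12}+V_{14})^2+16V_{13}^2}=27.03\ \text{meV},
\end{equation}
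in agreement with the levels $-24.449$ and $2.577$~meV of that work.
Two ring matchings and four single bonds give $J=48.438$~meV, or 390.7~cm$^{-1}$.

\subsection{Error mitigation: Post selection}

Post selection keeps the outcomes of Hamming weight one. The scalable version of the network in Ref.~\cite{lee} receives only outcomes within Hamming distance one of these, and hence of weight at most two.
Suppose that each readout bit flips independently with probability $p\le1/2$.
Whatever the state, each qubit then reads 1 with probability at least $p$. The fraction of shots kept by either method is therefore at most
\begin{equation}
\label{eq:ps}
\sum_{j=0}^{2}\binom nj p^j(1-p)^{n-j}\le n^2e^{-p(n-2)} .
\end{equation}
Both methods thus need exponentially many shots at fixed $p$, even with perfect gates and unlimited training.

\subsection{Error mitigation: Randomized addresses}

Our main result is an identity that holds at any noise strength. It is proved in Appendix~\ref{app:exact}.

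\textbf{Result 1.} \emph{The circuit uses $N-1$ qubits and at most $N-2+3hN(D-1)$ CNOT gates. For every device obeying Assumption A there is a number $\lambda\in[-1,1]$ such that}
\begin{equation}
\label{eq:main}
\E[y]=\lambda\,\phi^TL_D\cdots L_1\psi
\end{equation}
\emph{for all unit vectors $\psi,\phi$ and all layers $L_1,\dots,L_D$.}

For energies the circuit has at most $2n-4$ CNOT gates, including the measurement.
By Eq.~\eqref{eq:energy}, the device returns $\lambda\psi^TH\psi$ for every trial state.
If the overlaps with lower states are evaluated classically, as in Ref.~\cite{lee}, the noisy VQD cost with penalties $b_i$ is
\begin{equation}
\lambda\Big[\psi^TH\psi+\sum_i\frac{b_i}{\lambda}(\psi_i^T\psi)^2\Big].
\end{equation}
For $0<\lambda\le1$ the noise only strengthens the penalties, so the minimizers remain the exact eigenstates.

The identity is useful only if $\lambda$ is not too small, and this does depend on the noise.
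A \emph{location} is a preparation, a CNOT, one qubit idling for one CNOT step, or the measurement. Each includes its adjacent single-qubit Clifford gates.
For $D=1$, each qubit is initialized just before its first gate. Define
\begin{equation}
W=\begin{cases}3h-1,&D=1,\\ 12h^2D,&D>1.\end{cases}
\end{equation}
The following bounds are proved in Appendix~\ref{app:lambda}.

\textbf{Result 2.} \emph{(a) If each location independently suffers a Pauli error with probability at most $p\le1/2$, then}
\begin{equation}
\label{eq:lambda}
\lambda\ge(1-2p)^W .
\end{equation}
\emph{(b) Let each location instead be an arbitrary operation on its own qubits, within $\delta\le8\times10^{-4}$ of the ideal one in diamond norm. Pad every wire with two Hadamard gates obeying the same bound, each preceded by an $R_z(0)$. Then Eq.~\eqref{eq:main} holds with $\lambda\ge e^{-1400\,\delta W}$.}

Part (b) covers coherent errors and amplitude damping. Its constants are not optimized, and any waiting caused by the pads is counted in $\delta$.

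The factor $\lambda$ need not be known in advance, and it may drift (Appendix~\ref{app:stat}).

\textbf{Result 3.} \emph{Take $K$ shots, each obeying Assumption A conditionally on the earlier ones, and let $\tau=\sqrt{2K\ln(3/\eta)}$. With probability at least $1-\eta$,}
\begin{equation}
\label{eq:cert}
|S/R-a|\le\tau/|R| .
\end{equation}
\emph{If every shot has $\lambda\ge\lambda_0>2\tau/K$, then with the same probability}
\begin{equation}
\label{eq:apriori}
|S/R-a|\le\frac{\tau}{K\lambda_0/2-\tau}.
\end{equation}

Equation~\eqref{eq:cert} is an error bar computed from the data alone.
By Eq.~\eqref{eq:apriori}, accuracy $\epsilon$ is reached with
\begin{equation}
\label{eq:shots}
K=8(1+\epsilon)^2\ln(3/\eta)/(\lambda_0\epsilon)^2
\end{equation}
shots, calibration included.

For energies, Eq.~\eqref{eq:lambda} bounds the overhead $\lambda^{-2}$ by $N^{-6\log_2(1-2p)}$, which is below $N^{0.18}$ at $p=1\%$.
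Table~\ref{tab:cost} compares this with post selection.
A logarithmic-depth ansatz with light-cone error cancellation would also have polynomial cost, but it would need an accurate noise model.
For dynamics our overhead is $\exp[O(pD\log^2n)]$, whereas error cancellation on the circuit with one qubit per molecule costs $\exp[\Theta(pnD)]$ once the light cone fills that circuit.
The exponential lower bounds for general error mitigation~\cite{quek} are not contradicted, because we use the one-exciton structure.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{ccc}
$n$ & Fraction kept, Eq.~\eqref{eq:ps} & $\lambda^2$, Eq.~\eqref{eq:lambda}\\
\hline
128 & $\le0.87$ & $\ge0.44$\\
1024 & $\le2.2\times10^{-3}$ & $\ge0.30$\\
4096 & $\le1.2\times10^{-15}$ & $\ge0.24$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:cost}Bounds on the inverse sampling overhead for energies at $p=1\%$. The post-selection column counts readout noise only and ignores the remaining bias. The last column counts noise at all locations.}
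\end{table}

\subsection{Bounds for Quantum Hardware}

For anthracene, $N=8$, and the circuit has seven qubits and six CNOT gates.
We evaluate our bounds with the \textit{ibmq\_guadalupe} error rates tabulated in Ref.~\cite{lee}, read as Pauli noise.
Take qubit 10 as the root, qubits 7 and 12 as its children, and qubits 4, 6, 13 and 15 as the bottom row.

Each path in Appendix~\ref{app:lambda} meets four CNOT gates. Their infidelities sum to at most 0.0443, which corresponds to Pauli error probabilities summing to at most 0.0554.
The readout error of the root is 0.0097.
We allow a further 0.014 for preparation and for the single-qubit pulses, whose infidelities are below $4\times10^{-4}$.
Equation~\eqref{eq:product} then gives $\lambda\ge1-2(0.0791)>0.84$.

To measure the splitting, each signal shot uses one of the two bright trial states at random, and $y$ is negated for the lower one.
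The target $a$ is then the splitting divided by $2J$.
The hardware training set of Ref.~\cite{lee} alone took $1050\times1024$ shots.
With that total, Eq.~\eqref{eq:apriori} bounds the error of the splitting by 5.2~cm$^{-1}$ at 95\% confidence. With $2.9\times10^7$ shots the bound is 1~cm$^{-1}$, and it tends to zero as $K^{-1/2}$.

The errors reported for deep learning were 9.38~cm$^{-1}$ with simulated noise and 9.37~cm$^{-1}$ on hardware.
Our figures are bounds within a stated model, not measurements. They also refer to given trial states, whereas the reported errors include imperfect optimization.

\section{Conclusions}

We have shown that, for one-exciton circuits, the map from noisy to ideal results can be made a division by a single measurable number.
Compared with Ref.~\cite{lee}, this removes the bias and the training set, tolerates drift, and reduces the cost of energies from exponential to polynomial in the number of molecules.
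The same guarantee extends to exciton dynamics on any coupling graph, with overhead $\exp[O(pD\log^2 n)]$.

The method has limits.
It needs up to twice as many qubits for energies, and the connectivity stated in Sec.~\ref{sec:circuit}.
Leakage and phase-dependent crosstalk can violate Assumption A. If they shift the means of the signal and the reference by at most $\kappa<\lambda$, the ratio shifts by at most $2\kappa/(\lambda-\kappa)$.
Finally, the one-exciton problem is classically tractable, so we claim no quantum advantage.
Whether interacting excitons admit a similar construction without enumerating their configurations remains open.

\appendix

\section{Wave function and routing}
\label{app:circuit}

To obtain Eq.~\eqref{eq:angles}, let $\theta_u$ be the polar angle of $(c_{u0},c_{u1})$ in the bottom row. In higher rows, let it be the polar angle of the pair of norms of $c$ on the two branches below $u$. The product then telescopes.
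The statements about loading and stages follow from
\begin{equation}
\label{eq:rz}
\begin{aligned}
R_z^\dagger XR_z&=X\cos\theta-Y\sin\theta,\\
R_z^\dagger YR_z&=X\sin\theta+Y\cos\theta .
\end{aligned}
\end{equation}

For the readout, propagate $X_u$ backward through the rotation and the two controlled gates at $u$. It becomes
\begin{equation}
X_uX_{u0}\cos\theta_u(\phi)+Y_uX_{u1}\sin\theta_u(\phi).
\end{equation}
Iterating from the root shows that the measured operator is $\sum_x\phi_x\Gamma_x$. The readout uses $2(N/2-1)=N-2$ CNOT gates in $2(h-1)$ steps.

For the exchange, let $A=X_uY_{u0}$ and $B=Y_uX_{u1}$.
The exponential in Eq.~\eqref{eq:F} equals $(1+BA)/\sqrt2$. Conjugation by it sends $A\to B$ and $B\to-A$, and fixes $X_uX_{u0}$ and $Y_uY_{u1}$.
Of these four operators, conjugation by $X_{u0}$ negates only $A$. Hence
\begin{equation}
F_u\,\sigma^i_u\sigma^j_{ui}\,F_u^\dagger=\sigma^j_u\sigma^i_{uj}.
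\end{equation}
After the subtrees are renamed, this is Eq.~\eqref{eq:gamma} with two adjacent bits swapped.
Up to single-qubit Clifford gates, $F_u$ is $e^{-i\pi ZZZ/4}$. That gate is $e^{-i\pi ZZ/4}$ between two CNOT gates, so it costs three CNOT gates.

A \emph{sweep} consists of passes $i=1,\dots,h-1$, where pass $i$ applies $E_{h-1},E_{h-2},\dots,E_i$.
Starting from the order $1,\dots,h$, a sweep presents the bits $h,h-1,\dots,1$ in the bottom row and reverses the order. A second sweep presents $1,\dots,h$ and restores it.

Bene\v{s}' theorem~\cite{benes} states that every permutation of $\{0,1\}^h$ is a product of $2h-1$ permutations, each of which swaps some pairs differing in one bit, with the bits in the order $h,\dots,1,\dots,h$.
Write $L_d=\Pi_d^TB_d\Pi_d$, where $\Pi_d$ is a permutation and $B_d$ pairs addresses along bit $h$.
Absorb $\Pi_1$ into $\psi$ and $\Pi_D$ into $\phi$, and realize each $\Pi_{d+1}\Pi_d^T$ within two sweeps. This gives Eq.~\eqref{eq:stages}.

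A sweep has $3\sum_{\ell<h}\ell\,2^{\ell-1}\le3hN/2$ CNOT gates, which proves the gate count in Result~1.
We run $E_\ell$ of pass $i$ in round $h-\ell+2(i-1)$.
Exchanges that share a row keep their order, and all others act on disjoint qubits, so the circuit is unchanged.
A sweep then takes $2h-3$ rounds of three CNOT steps.

\section{Exact rescaling}
\label{app:exact}

Number the $R_z$ gates $s=1,\dots,\nu$ in time order.
Conjugation by $R_z(\theta_s)$ is an affine function of $(\cos\theta_s,\sin\theta_s)$.
Under Assumption A the mean raw outcome is therefore
\begin{equation}
\label{eq:monomials}
\sum_\mu C_\mu\,\mu(\theta),
\end{equation}
where each monomial $\mu$ has one factor $1$, $\cos\theta_s$ or $\sin\theta_s$ for each $s$. The real numbers $C_\mu$ depend only on the device.

\emph{Pauli frame.}
Let $\hat Z_s$ and $\hat O$ be the generator of gate $s$ and the measured operator, both propagated back to the start through the ideal Clifford gates alone.
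Write $\langle P,Q\rangle=1$ if two Pauli strings anticommute, and $0$ otherwise.
Draw uniform bits $g_s$ for the gates and $g'_u$ for the qubits, and put $Q_s=\prod_uX_u^{g'_u}\prod_{r<s}\hat Z_r^{g_r}$.
The frame randomization is
\begin{equation}
\label{eq:frame}
\begin{aligned}
\theta_s&\to(-1)^{\langle Q_s,\hat Z_s\rangle}\theta_s+\pi g_s,\\
y&=(-1)^{\langle Q_{\nu+1},\hat O\rangle}\,y_{\rm raw}.
\end{aligned}
\end{equation}

For a monomial $\mu$, let $\alpha_s=1$ if its $s$th factor is not constant, and let $\beta_s=1$ if that factor is a sine. Both are $0$ otherwise.
Put $P_r=\hat O\prod_{s>r}\hat Z_s^{\beta_s}$.
Equation~\eqref{eq:frame} multiplies the term $\mu$ by $-1$ to the power
\begin{equation}
\sum_r g_r\big(\alpha_r+\langle\hat Z_r,P_r\rangle\big)+\sum_ug'_u\langle X_u,P_0\rangle .
\end{equation}
The average therefore keeps $\mu$ if $\alpha_r=\langle\hat Z_r,P_r\rangle$ for all $r$ and $P_0$ contains only $I$ and $X$. It removes every other monomial.

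These conditions describe exactly the monomials of the noiseless circuit.
Indeed, propagate $\hat O$ backward. At gate $r$, the current string $P_r$ is unchanged if it commutes with $\hat Z_r$. Otherwise it becomes $P_r\cos\theta_r+i\hat Z_rP_r\sin\theta_r$.
At the start, the state $|+\cdots+\rangle$ gives $\pm1$ on strings of $I$ and $X$, and zero on all others.
Different branches have different $\beta$, so each of these monomials occurs once, with coefficient $\pm1$.

By Appendix~\ref{app:circuit}, the branches of our circuit are the \emph{paths} $\mathbf x=(x^0,\dots,x^T)$ in which $x^t$ and $x^{t-1}$ differ at most in bit $j_t$.
The noiseless term of a path is
\begin{equation}
w'_{\mathbf x}=\phi'_{x^T}\prod_{t=1}^T M'_t(x^t,x^{t-1})\;\psi'_{x^0}.
\end{equation}
For fixed keys we have thus shown that
\begin{equation}
\label{eq:paths}
\E[y\mid\text{keys}]=\sum_{\mathbf x}\lambda_{\mathbf x}w'_{\mathbf x},
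\end{equation}
where $\lambda_{\mathbf x}=\pm C_\mu$ is the ratio of the noisy to the noiseless coefficient. It does not depend on any angle.
The pads of Result~2(b) only add branches containing $\sin0=0$, so Eq.~\eqref{eq:paths} also holds with them.

\emph{Addresses.}
The paths form a group $\mathcal P$ under bitwise addition, and the key sequence $\mathbf k=(k^0,\dots,k^T)$ is uniform in $\mathcal P$.
Let $w_{\mathbf m}$ be the path weight formed from the unprimed $\psi$, $M_t$ and $\phi$.
Each sign $G_t(x^t)$ with $t\ge1$ occurs twice in $w'_{\mathbf x}$, so Eq.~\eqref{eq:key} gives $w'_{\mathbf x}=w_{\mathbf x\oplus\mathbf k}$. Hence
\begin{equation}
\label{eq:average}
\E[y]=\sum_{\mathbf m\in\mathcal P}w_{\mathbf m}\,\E_{\mathbf k}[\lambda_{\mathbf m\oplus\mathbf k}]=\lambda\sum_{\mathbf m\in\mathcal P}w_{\mathbf m}=\lambda a,
\end{equation}
where $\lambda$ is the mean of $\lambda_{\mathbf x}$ over $\mathcal P$.
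The reference has $a=1$, so $|\lambda|\le1$. This proves Result~1.

\section{Size of the damping factor}
\label{app:lambda}

A path assigns one Pauli letter to every wire between two operations.
Call an operation \emph{active} if one of its wires carries a letter other than $I$.

For $D=1$, schedule every gate as late as possible, so that no qubit idles before its last gate.
A path then has $h$ active preparations, $2(h-1)$ active CNOT gates and one measurement, for a total of $3h-1$.

For $D>1$, a path has one nontrivial letter per row between exchanges.
During an exchange, its letters in the two rows concerned stay within one triple of qubits, which holds two locations per step.
During the readout it has at most one nontrivial letter per row.
Each step therefore has at most $h$ active locations, and their total number is at most
\begin{equation}
h+6h(2h-3)(D-1)+2h(h-1)+1\le12h^2D .
\end{equation}
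In both cases at most $W$ locations are active. The number of active $R_z$ gates is $2h+T\le W$.

\emph{Pauli noise.}
A Pauli channel multiplies each Pauli string by a number. That number is 1 for the identity, and at least $1-2p_v$ if the error probability at location $v$ is $p_v$. Thus
\begin{equation}
\label{eq:product}
\lambda_{\mathbf x}\ge\prod_{v\ \rm active}(1-2p_v),
\end{equation}
and averaging over paths proves Result~2(a).

\emph{General local noise.}
Fix a path and work in the Heisenberg picture.
Its coefficient $C_\mu$ is obtained by replacing each $R_z$ channel $\mathcal R_\theta$ by its coefficient of $1$, $\cos\theta$ or $\sin\theta$.
These are $(\mathcal R_0+\mathcal R_\pi)/2$, $(\mathcal R_0-\mathcal R_\pi)/2$ and $(\mathcal R_{\pi/2}-\mathcal R_{-\pi/2})/2$. All have completely bounded norm at most 1, and the first is unital.

View the operations of the unpadded circuit, including the discarding of qubits, as vertices joined by padded wires.
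The two rotations of an ideal pad fix whether the letter commutes with $Z$ and whether it commutes with $X$.
An ideal pad is therefore the rank-one projector onto the letter of the path.
Write each noisy pad and each noisy vertex as the ideal one plus a perturbation, which has norm at most $2\delta$, and expand in the set of perturbed elements.

Call two elements adjacent if they meet at a vertex. Each element has at most eight neighbors.
Unperturbed wires have rank one, so each term factorizes over the connected components $\gamma$ of the perturbed set.
Dividing by the ideal vertex values, which are $\pm1$, gives
\begin{equation}
\lambda_{\mathbf x}=\sum_{\{\gamma\}}\prod_\gamma\zeta(\gamma),\qquad|\zeta(\gamma)|\le(2\delta)^{|\gamma|}.
\end{equation}
The sum runs over families of connected sets that are pairwise compatible, meaning disjoint and not adjacent.
The weights are real. Their bound holds because each is a composition of $|\gamma|$ perturbations with complete contractions.

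If $\gamma$ meets no active vertex, then $\zeta(\gamma)=0$. In that case its latest element receives the identity operator, and that element is a difference of two unital maps.

We use the Koteck\'y--Preiss criterion~\cite{kp} in the form of Theorem~5.4 of Ref.~\cite{fv}.
It states that if
\begin{equation}
\sum_{\gamma'\ \text{incompatible with}\ \gamma}|\zeta(\gamma')|e^{|\gamma'|}\le|\gamma|
\end{equation}
for every $\gamma$, then the cluster series for $\ln\lambda_{\mathbf x}$ converges absolutely and is bounded in modulus by $\sum_\gamma|\zeta(\gamma)|e^{|\gamma|}$.

At most $(8e)^j$ connected sets of size $j$ contain a given element.
With $\rho=16e^2\delta<0.1$, the sets containing a given element thus contribute at most $\rho/(1-\rho)<1/9$ to these sums.
A set incompatible with $\gamma$ contains one of at most $9|\gamma|$ elements, so the criterion holds.
There are at most $2W$ active vertices, and at most five elements meet each one. Hence $\lambda_{\mathbf x}>0$ and
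\begin{equation}
|\ln\lambda_{\mathbf x}|\le10W\rho/(1-\rho)\le1400\,\delta W .
\end{equation}
Averaging over paths proves Result~2(b).

\section{Confidence interval}
\label{app:stat}

Conditionally on the earlier shots, shot $i$ obeys Eq.~\eqref{eq:main} with some $\lambda_i$ that does not depend on the coin.
By linearity this remains true if the signal problem is drawn at random and $a$ is its mean amplitude.
Let $\xi_i=y_i$ for a signal shot and $\xi_i=-ay_i$ for a reference shot.
Then $|\xi_i|\le1$, the conditional mean of $\xi_i$ is $(\lambda_ia-a\lambda_i)/2=0$, and $\sum_i\xi_i=S-aR$.
The Azuma--Hoeffding inequality gives
\begin{equation}
\Pr\big(|S-aR|\ge\tau\big)\le2e^{-\tau^2/2K}=2\eta/3,
\end{equation}
which proves Eq.~\eqref{eq:cert}.
Each shot adds to $R$ a number in $[-1,1]$ with conditional mean $\lambda_i/2$.
If all $\lambda_i\ge\lambda_0$, the same inequality gives $\Pr(R\le K\lambda_0/2-\tau)\le\eta/3$.
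A union bound proves Eq.~\eqref{eq:apriori}.

\end{document}
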